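\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\bt}{\mathbf t}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[The number of $p$-hypergeometric solutions]
{The number of $p$-hypergeometric solutions\\ of the $\mathfrak{gl}_N$ KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ equations, $p$-hypergeometric solutions, standard tableaux, Cartier map}
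\subjclass[2020]{11D79 (05E10, 32G34, 33C60)}

\begin{abstract}
Varchenko found the rank of the module of $p$-hypergeometric solutions of the $\mathfrak{sl}_2$ KZ equations under arithmetic restrictions on the prime, the parameter and the number of points. We remove these restrictions and pass from $\mathfrak{sl}_2$ to $\mathfrak{gl}_N$.

We consider the KZ equations with parameter $\kappa$ on the singular vectors of weight $\la$ in a tensor power of the vector representation. Let $m\kappa\equiv1\pmod p$, $0<m<p$. For every prime $p$ and all $N,\la,m$, the rank is the number of ways to build the diagram $\la$ box by box so that no box is added in a column containing a hook of length $\lfloor\nu p/m\rfloor$, $\nu\geq1$. We give an explicit maximal independent family of solutions and describe all linear relations. For $p^s$-hypergeometric solutions we obtain upper and lower bounds. They coincide if $\kappa\geq2$ is an integer, $p$ is at least the number of points, and $s$ is large.
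\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov (KZ) equations are solved by multidimensional hypergeometric integrals \cite{SV1}. Schechtman and Varchenko \cite{SV2} replaced the integrand by a polynomial and the integration by the extraction of a coefficient. The resulting vectors of polynomials solve the equations modulo a prime $p$ and are called $p$-hypergeometric solutions. Many of them vanish or depend on the others, and the problem is to count the independent ones.

For one-dimensional integrals this was done by Slinkin and Varchenko \cite{SlV}, see also \cite{VV}. Varchenko \cite{V1} treated $r$-dimensional integrals for the $n$th tensor power of the vector representation of $\mathfrak{sl}_2$, with a prime parameter $\kappa=q<p$. Let $k$ be the least positive integer with $q\mid kp-1$. He proved that the module of $p$-hypergeometric solutions is free of rank $\binom{kg+r-1}{r}$ if
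\begin{equation}\label{old}
k\leq q/2,\qquad n=qg+2r-1,\qquad (kp-1)/q\geq g .
\end{equation}
Under these assumptions the solutions are independent apart from skew-symmetry and vanishing for degree reasons. In general there are further relations. Belkale, Mukhin and Varchenko \cite{BMV} found the rank in one such case, namely for $\mathfrak{sl}_2$ with $\kappa=-2$ and odd $n$.

In this paper we solve the problem for tensor powers of the vector representation of $\mathfrak{gl}_N$, that is, for the KZ equations with values in an arbitrary Specht module. Theorem \ref{main} gives the rank and a maximal independent family for every $N$, every weight, every prime $p$ and every $\kappa\in\F_p^\times$. The prime may be smaller than the number of points and than the dimension of the integrals. The theorem of \cite{V1} is a special case of Corollary \ref{two}.

Theorem \ref{ps} concerns the $p^s$-hypergeometric solutions, introduced for $\mathfrak{sl}_2$ in \cite{V2,EV}. It bounds from both sides the number of them that remain independent modulo $p$. Corollary \ref{stable} gives the exact number for integer $\kappa\geq2$, $p\geq n$ and large $s$. We do not determine this number for all $\kappa$ and $s$. Nor do we count the solutions that are not $p$-hypergeometric, whose existence was discovered in \cite{BMV}.

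Several ideas come from earlier work. The lower bound develops the method of leading terms of \cite{V1}. The upper bound uses the residue solutions of Felder and Veselov \cite{FV} and vanishing conditions of the kind used by Feigin and Stoyanovsky \cite{FS}. Our relations generalize the equations for conformal blocks in \cite{FSV}; the link between those equations and the behavior of differential forms at infinity appears in \cite{FSV,R}. The hook lengths in our answer also occur in the Pieri formula by which Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} compute Hodge numbers of complex KZ local systems. Our proofs use no Hodge theory.

Section \ref{s2} contains the definitions and Section \ref{s3} the results. The lower bound is proved in Section \ref{s4}. In Section \ref{s5} we express the $p$-hypergeometric solutions through residues. In Section \ref{s6} we find the relations between the residues and finish the proofs.

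\section{$\mathfrak{gl}_N$ KZ equations}\label{s2}

\subsection{Definition of equations}

Let $V=\Z^N$ with basis $v_1,\dots,v_N$, and let $E_{ab}$ be the matrix units, $E_{ab}v_b=v_a$. The module $V^{\otimes n}$ has the basis $v_J=v_{j_1}\otimes\dots\otimes v_{j_n}$ labeled by words $J=(j_1,\dots,j_n)$. A word has weight $\la=(\la_1,\dots,\la_N)$ if each letter $a$ occurs $\la_a$ times. The corresponding vectors span $V^{\otimes n}[\la]$.

Fix a partition $\la_1\geq\dots\geq\la_N\geq0$ of $n$. Let $\Sing V^{\otimes n}[\la]$ be the common kernel in $V^{\otimes n}[\la]$ of the elements $E_{ab}\in\mathfrak{gl}_N$, $a<b$. This is the Specht module, and its rank is the number of standard tableaux of shape $\la$. The KZ equations for a function $I(z_1,\dots,z_n)$ with values in this module are
\begin{equation}\label{KZ}
\kappa\,\frac{\partial I}{\partial z_i}=\sum_{j\ne i}\frac{P_{ij}-1}{z_i-z_j}\,I,\qquad i=1,\dots,n,
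\end{equation}
where $P_{ij}$ permutes the $i$th and $j$th factors. For $\la=(n-r,r)$ these are the equations of \cite{V1}.

\subsection{Weight function}

Put $r_a=\la_{a+1}+\dots+\la_N$. For $a=1,\dots,N-1$ take variables $t^a_1,\dots,t^a_{r_a}$, said to have \emph{color} $a$. Let $\bt$ be the set of all these variables. The elements $t^0_i=z_i$ have color $0$. Put
\[
D(\bt,z)=\prod_{a=1}^{N-1}\prod_{i,j}(t^a_i-t^{a-1}_j),\qquad
\Delta(\bt)=\prod_{a=1}^{N-1}\prod_{i<j}(t^a_i-t^a_j),\qquad
\Psi=\Delta^2/D .
\]

A \emph{forest} is an injective map $\pi$ assigning to each variable of color $a\geq1$ an element of color $a-1$. It divides $\bt\cup\{z_1,\dots,z_n\}$ into $n$ \emph{chains}. The $i$th chain contains $z_i$ and consists of one element of each of the colors $0,\dots,j_i-1$ for some $j_i$. The word $J(\pi)=(j_1,\dots,j_n)$ has weight $\la$. Forests with the same word differ by a permutation of $\bt$ preserving colors. Define
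\[
W_\pi=\prod_{t\in\bt}\frac1{t-\pi(t)},\qquad
W_J=\sum_{J(\pi)=J}W_\pi,\qquad W=\sum_JW_Jv_J .
\]

\subsection{Solutions over $\mathbb C$}

For a forest $\pi$ use the coordinates $y_t=t-\pi(t)$, $t\in\bt$. At the point $y=0$ all variables of the $i$th chain equal $z_i$. We have $D=U\prod_ty_t$, where $U|_{y=0}$ is a product of differences $z_i-z_j$, $i\neq j$. For a function whose denominator is a power of $D$, let $\Res_\pi$ be the coefficient of $\prod_t y_t^{-1}$ in its Laurent expansion at $y=0$.

For a positive integer $m$ and a word $J'=J(\pi)$ put
\[
R_{J,J'}=\Res_\pi(\Psi^mW_J),\qquad R_{J'}=\sum_JR_{J,J'}v_J .
\]
By symmetry these depend on $\pi$ only through $J'$. The functions $R_{J,J'}$ belong to the ring $\mc O=\Z[z,(z_i-z_j)^{-1}]$.

\begin{thm}[\cite{M,SV1}, see {\cite[Section 3]{FV}}]\label{cx}
The function $R_{J'}$ takes values in $\Sing V^{\otimes n}[\la]\otimes\mathbb C$ and satisfies \eqref{KZ} with $\kappa=1/m$.
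\end{thm}

The solutions in \cite{FV} differ from these by the factor $\prod_{i<j}(z_i-z_j)^{2m}$.

\subsection{Module of $p$-hypergeometric solutions}\label{mod}

Let $p$ be a prime, $\kappa$ a $p$-adic unit and $s\geq1$. Define integers $m_s,M_s$ by
\[
m_s\kappa\equiv1\pmod{p^s},\qquad 0<m_s<p^s,\qquad M_s=p^s-m_s .
\]
When $s$ is fixed we write $Q=p^s$, $m=m_s$, $M=M_s$. The master polynomial is
\[
\Phi=\Delta^{2m}D^M=D^Q\Psi^m .
\]
The product $\Phi W$ is a polynomial. For positive integers $l=(l_t)_{t\in\bt}$, let $I^{(l)}(z)$ be the coefficient of $\prod_t t^{Ql_t-1}$ in $\Phi W$, \emph{reduced modulo $p$}. For $s=1$ these are the $p$-hypergeometric solutions, and for general $s$ they are the reductions of the $p^s$-hypergeometric solutions. They satisfy \eqref{KZ} over $\F_p$; a proof for all $N$ is included in Corollary \ref{span}.

Let $\mc M_s$ be the module generated by all $I^{(l)}$ over $\F_p[z^p]=\F_p[z_1^p,\dots,z_n^p]$. Suppose that a solution is a linear combination of solutions independent over $\F_p(z)$. Then by \eqref{KZ} the coefficients have zero derivatives, so they lie in $\F_p(z^p)$. Hence $\rk\mc M_s$ equals the dimension of the span of the $I^{(l)}$ over $\F_p(z)$.

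\begin{rem}
In \cite{V1} the exponent of $\Delta$ is the least positive integer congruent to $2/\kappa$ modulo $p$, that is, $2m$ or $2m-p$. Passing from $2m-p$ to $2m$ multiplies the polynomial $\sum_lI^{(l)}\prod_tt^{l_t-1}$ by $\Delta(\bt)$. This does not change the $\F_p$-span of its coefficients. So $\mc M_1$ is the module studied in \cite{V1}.
\end{rem}

\section{Admissible tableaux}\label{s3}

\subsection{Hook numbers}

Let $T$ be a standard tableau of shape $\la$. Its word is $J(T)=(j_1,\dots,j_n)$, where $j_i$ is the row containing $i$. Fix $i$, let $b=j_i$, and let $\mu$ be the shape occupied by $1,\dots,i-1$. The boxes of $\mu$ lying above the box $i$ have the hook lengths
\begin{equation}\label{hook}
h_a=\mu_a-\mu_b+b-a-1,\qquad a=1,\dots,b-1,
\end{equation}
in $\mu$. These positive integers, taken for all $i$, are the \emph{hook numbers} of $T$.

We call the integers $\lfloor\nu Q/m\rfloor$, $\nu=0,1,2,\dots$, \emph{forbidden}. Thus $h$ is forbidden if and only if $mh\leq\nu Q<m(h+1)$ for some $\nu\geq0$. Let $\langle u\rangle\in\{0,\dots,Q-1\}$ be the remainder of $u$ modulo $Q$. Then an integer $h\geq0$ is not forbidden if and only if
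\begin{equation}\label{allowed}
1\leq\langle mh\rangle\leq M .
\end{equation}
A standard tableau is \emph{admissible} modulo $Q=p^s$ if none of its hook numbers is forbidden. Let $A_s$ be the set of such tableaux of shape $\la$.

To $T\in A_s$ we attach an index $l(T)$. Choose a forest with word $J(T)$ and denote by $t_{i,a}$ the element of color $a$ in its $i$th chain. With $i,b,\mu$ as above, put $r'_a=\mu_{a+1}+\dots+\mu_N$ and $h_b=-1$. The component of $l(T)$ at the variable $t_{i,a}$ is
\begin{equation}\label{lT}
l_{i,a}=r'_{a-1}+r'_{a+1}+1+\Big\lfloor\frac{mh_{a+1}}Q\Big\rfloor-\Big\lfloor\frac{mh_a}Q\Big\rfloor,
\qquad a=1,\dots,b-1 .
\end{equation}
Section \ref{s4} shows that these integers are positive. By symmetry, $I^{(l(T))}$ does not depend on the choice of the forest.

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $p$ be any prime, $\kappa$ any $p$-adic unit, $\la$ any partition, and let $s=1$. The solutions $I^{(l(T))}$, $T\in A_1$, are linearly independent over $\F_p(z)$. Every $p$-hypergeometric solution is a linear combination of them with coefficients in $\F_p(z^p)$. In particular,
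\[
\rk\mc M_1=|A_1| .
\]
\end{thm}

\begin{thm}\label{ps}
For every $s\geq1$ the solutions $I^{(l(T))}\in\mc M_s$, $T\in A_1\cap\dots\cap A_s$, are linearly independent over $\F_p(z)$, and
\[
|A_1\cap\dots\cap A_s|\ \leq\ \rk\mc M_s\ \leq\ \min_{1\leq j\leq s}|A_j| .
\]
\end{thm}

The theorems are proved in Section \ref{end}. We first derive some consequences.

\subsection{The case $N=2$}

Define polynomials $P_w(u)$ by $P_0=P_1=1$ and $P_{w+1}=P_w-uP_{w-1}$.

\begin{cor}\label{two}
Let $s=1$ and $\la=(n-r,r)$, $r\geq1$. Put $d=n-2r+1$ and $d_j=\lfloor jp/m\rfloor$, and choose $\nu$ with $d_{\nu-1}<d\leq d_\nu$. Then $\rk\mc M_1$ is the coefficient of $u^r$ in
\begin{equation}\label{gf}
P_{d_\nu-d}(u)\Big/\prod_{j=1}^\nu P_{d_j-d_{j-1}}(u).
\end{equation}
If $2M<p$, then $\mc M_1$ is free of rank $\binom{\gamma+r-1}r$, where $\gamma=\lfloor(n-2r+2)M/p\rfloor$. A basis is given by the solutions defined with the exponent $2m-p$ and the indices $\gamma+r-1\geq l_1>\dots>l_r\geq1$.
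\end{cor}

\begin{proof}
Recording $\mu_1-\mu_2+1$ turns a tableau into a walk from $1$ to $d$ with $r$ down steps. The tableau is admissible if and only if no down step ends at any $d_j$. Such a walk passes through the intervals $(d_{j-1},d_j]$, $j=1,\dots,\nu$, in order and never returns to a previous one. Give each down step the weight $u$. By Cramer's rule for the tridiagonal transfer matrix, walks in an interval with $w$ points from the lowest point to the $i$th point have the generating function $P_{w-i}/P_w$. This gives \eqref{gf}.

Let $2M<p$. Then the intervals have one or two points, and \eqref{gf} equals $(1-u)^{-\gamma'}$, where $\gamma'$ counts the integers $h\in[1,d]$ that are not forbidden. By \eqref{allowed} these are the $h$ for which $(Mh,M(h+1)]$ contains a multiple of $p$. Hence $\gamma'=\gamma$. The polynomial $\Delta^{2m-p}D^MW$ is skew-symmetric, of degree less than $(n-2r+2)M+(r-1)p$ in each variable. So the listed solutions generate $\mc M_1$. Their number equals the rank, so they form a basis.
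\end{proof}

Under assumptions \eqref{old} we have $M=(kp-1)/q$, $2M<p$ and $\gamma=kg$. This recovers the main theorem of \cite{V1}. For $2M\geq p$ or $N>2$ we do not claim that $\mc M_1$ is free.

\begin{example}
Let $\kappa=3$, $p\equiv2\pmod3$, $n=3g+2r-1$ and $p\geq3g+2$. This case is excluded by \eqref{old}. Here $d_j=3j-1$ for $1\leq j\leq g+1$, and \eqref{gf} equals $(1-2u)^{-g}$. The rank is $2^r\binom{g+r-1}r$.
\end{example}

\subsection{Consequences for arbitrary $N$}

\begin{cor}
Let $s=1$, $N\geq2$ and $\la_N>0$. The $p$-hypergeometric solutions span $\Sing V^{\otimes n}[\la]\otimes\F_p(z)$ if and only if $m(\la_1+N-1)\leq p$.
\end{cor}

\begin{proof}
All hook numbers lie in $[1,\la_1+N-2]$. Every integer in this interval occurs for some tableau, as one sees by adding a box to the first column of a hook shape. The least positive forbidden integer is $\lfloor p/m\rfloor$.
\end{proof}

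\begin{example}
Let $\kappa=q>N$ be an integer dividing $p+1$, and let $\la_1-\la_N\leq q-N$. The least positive forbidden integer is $q-1$. A tableau lies in $A_1$ exactly when all its intermediate shapes satisfy $\mu_1-\mu_N\leq q-N$. So $\rk\mc M_1$ is the dimension of the corresponding space of $\mathfrak{sl}_N$ conformal blocks at level $q-N$.
\end{example}

\begin{cor}\label{stable}
Let $\kappa=q\geq2$ be an integer, $p\nmid q$ and $p\geq n$. Let $e$ be the order of $p$ modulo $q$. For all $s\geq e$, the rank of $\mc M_s$ is the number of standard tableaux of shape $\la$ all of whose hook numbers are divisible by $q$.
\end{cor}

\begin{proof}
Write a hook number as $h=qg+i$, $0\leq i<q$. For every $j$ we have $qM_j\geq p^j-1\geq n-1\geq h$, so $g\leq M_j$. If $i=0$, then $m_jh\equiv g\pmod{p^j}$, and \eqref{allowed} holds for every $j$. If $i>0$, take $Q=p^e$, so that $M=(Q-1)/q$. Then $mh\equiv g-iM$ and $M+1-Q\leq g-iM\leq0$, so \eqref{allowed} fails. Thus $A_e$ is the set in the statement, and $A_e\subset A_j$ for all $j$. Now apply Theorem \ref{ps}.
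\end{proof}

This rank does not depend on $p$. For $\la=(n-r,r)$ and $n=qg+2r-1$ it equals $\binom{g+r-1}r$. For $r=1$ it is the rank $g$ of the $p$-adic invariant subbundle constructed in \cite{V3}.

\section{Leading terms}\label{s4}

\begin{prop}\label{lower}
The vectors $I^{(l(T))}$, $T\in A_1\cap\dots\cap A_s$, are linearly independent over $\F_p(z)$.
\end{prop}

\begin{proof}
Fix $T\in A_s$ and a forest $\pi$ with word $J=J(T)$. Give every element $t$ of the $i$th chain, including $z_i$, the degree $i(t)=i$. Denote by $\wt$ the resulting degree of a polynomial. For a word $J'$ put $\Sigma(J')=\sum_ii(j_i'-1)$.

For any forest $\pi'$ we have
\[
\wt(\Phi W_{\pi'})=\wt\Phi-\sum_{t\in\bt}\max\big(i(t),i(\pi'(t))\big)\leq\wt(\Phi W_\pi).
\]
Suppose that equality holds. Then $i(t)\geq i(\pi'(t))$ for all $t$. Hence $i(t)\geq i'(t)$, where $i'(t)$ is the number of the chain of $\pi'$ containing $t$. Summing over $t$, we get $\Sigma(J(\pi'))\leq\Sigma(J)$, with equality only for $\pi'=\pi$.

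Put $w_T=\wt(\Phi W_\pi)-\sum_{i,a}i\,(Ql_{i,a}-1)$. It follows that every coordinate $I^{(l(T))}_{J'}$ has degree at most $w_T$. Its part of degree $w_T$ is zero if $J'\neq J$ and $\Sigma(J')\geq\Sigma(J)$. For $J'=J$ this part comes from the leading part of $\Phi W_\pi$ alone.

Up to sign, the leading part of $\Phi W_\pi$ is a product over $i=1,\dots,n$. In the notation of \eqref{lT}, the $i$th factor is
\[
z_i^{Mr_1'}\prod_{a=1}^{b-1}t_{i,a}^{\,e_a}\,(t_{i,a}-t_{i,a-1})^{M-1},
\]
where
\[
e_a=2mr'_a+M(r'_{a-1}+r'_{a+1})=Q(r'_{a-1}+r'_{a+1})-m(\mu_a-\mu_{a+1}).
\]
In the $a$th binomial choose the term $\binom{M-1}{u_a-1}t_{i,a}^{u_a-1}(-t_{i,a-1})^{M-u_a}$, and put $u_b=M$. The exponent of $t_{i,a}$ is then $e_a+u_a-u_{a+1}+M-1$. These exponents determine the $u_a$.

By \eqref{allowed} we may take $u_a=\langle mh_a\rangle$. This formula also holds for $a=b$. Since $h_a-h_{a+1}=\mu_a-\mu_{a+1}+1$, the exponent of $t_{i,a}$ becomes $Ql_{i,a}-1$. In particular $l_{i,a}>0$. Thus the part of degree $w_T$ of $I^{(l(T))}_J$ is a monomial in $z$ with the coefficient
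\[
\pm\prod_{i=1}^n\prod_{a=1}^{j_i-1}\binom{M-1}{\langle mh_a\rangle-1}.
\]
By Lucas' theorem, such a binomial coefficient is nonzero modulo $p$ if and only if, for all $j\leq s$, the remainder of $mh_a-1$ modulo $p^j$ is at most $M_j-1$. This is condition \eqref{allowed} modulo $p^j$. So the coefficient is nonzero for $T\in A_1\cap\dots\cap A_s$.

Now consider the square matrix $\big(I^{(l(T))}_{J(T')}\big)$ with $T,T'\in A_1\cap\dots\cap A_s$, ordered by $\Sigma$. The grading $\wt z_i=i$ is the same for all $T$. Keeping the terms of degree $w_T$ in the row $T$ gives a triangular matrix with nonzero diagonal. Hence the determinant is nonzero.
\end{proof}

\section{Solutions and a Cartier map}\label{s5}

\subsection{A characterization of weight functions}

In this subsection the elements of color $0$ are distinct elements $x_1,\dots,x_n$ of a field $\K$. The numbers of variables of the other colors are arbitrary.

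A \emph{segment} is a set consisting of one element of each of the colors $a,\dots,b-1$, for some $0\leq a<b\leq N$. For $S\subset\bt$, let $\deg_S$ be the total degree in the variables of $S$. For a fraction it is the degree of the numerator minus that of the denominator.

Let $\mc F$ be the space of functions $f=G/D$, $G\in\K[\bt]$, with the following properties. Here $t,t'$ are any distinct variables of the same color $a\geq1$.
\begin{enumerate}
\item[(i)] If $y$ has color $a+1$ or $a-1$, then $G$ vanishes for $t=t'=y$.
\item[(ii)] If $y_+,y_-$ have colors $a+1,a-1$, then $\partial G/\partial t$ vanishes for $t=t'=y_+=y_-$.
\item[(iii)] $\deg_Sf\leq-|S|$ for every segment $S\subset\bt$.
\end{enumerate}

\begin{lem}\label{char}
Every $f\in\mc F$ equals $\sum_\pi(\Res_\pi f)\,W_\pi$.
\end{lem}

\begin{proof}
For each $y$, the denominator of $W_\pi$ contains at most one of the factors $t-y$, $t'-y$. So $W_\pi$ satisfies (i) and (ii), and it clearly satisfies (iii). Also $\Res_{\pi'}W_\pi=\delta_{\pi,\pi'}$. It therefore suffices to show that a nonzero $f\in\mc F$ has a nonzero residue.

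For a segment $S$ with colors $a,\dots,b-1$ define $f_S$ as follows. Multiply $f$ by the factors of $D$ with both entries in $S$, and set all elements of $S$ equal to $u$. Here $u$ is a new variable if $a\geq1$, and $u=x_i$ if $x_i\in S$.

Let $t\notin S$ be a variable whose color $c$ lies in $[a,b-1]$. The factor $t-u$ enters the denominator of $f_S$ once for each element of $S$ of color $c\pm1$. By (i) and (ii) it enters the numerator at least as many times. So $f_S$ has no pole at $t=u$. If $t$ has color $b$, then the pole at $t=u$ is at most simple, with residue $f_{S\cup\{t\}}$.

We now use induction on $n$. Let $n\geq1$, and choose a longest segment $S$ containing $x_n$ with $f_S\neq0$. It exists because $f_{\{x_n\}}=f$. By the previous paragraph and maximality, $f_S$ has no pole at $t=x_n$ for any remaining variable $t$. So $f_S=G'/D'$, where $D'$ is formed from the remaining variables and $x_1,\dots,x_{n-1}$.

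Up to a constant, $G'$ is obtained from $G$ by specialization and division by factors $t-x_n$. These factors do not vanish identically on the loci in (i) and (ii), so both properties persist. For a set $S'$ of remaining variables we have $\deg_{S'}f_S\leq\deg_{S'}f$, so (iii) persists. By induction $f_S$ has a nonzero residue for some forest. Adding the chain $S$ to this forest gives a nonzero residue of $f$.

Let $n=0$. If $\bt$ is empty, there is nothing to prove. Otherwise let $a$ be the least color present, and choose a longest segment $S$ starting with the color $a$ such that $f_S\ne0$. Then $f_S$ has no poles as a function of $u$. By (iii) its degree in $u$ is at most $-|S|+(|S|-1)<0$. This is a contradiction.
\end{proof}

\subsection{Cartier map}

Let $\K=\F_p(z)$ and $x_i=z_i^Q$. Define a $\K$-linear map on $\K[\bt]$ by
\[
\mc C\Big(\sum_eH_e\prod_tt^{e_t}\Big)=\sum_lH_{Ql-1}\prod_tt^{l_t-1}.
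\]
Then $\mc C(\Phi W)=\sum_lI^{(l)}\prod_tt^{l_t-1}$, and
\begin{equation}\label{C1}
\mc C\big(U(\bt,z)^QH\big)=U(\bt,x)\,\mc C(H),\qquad U\in\F_p[\bt,z].
\end{equation}

The map $\mc C$ commutes with the substitutions $t\mapsto t+t'$, $t'\neq t$, and $t\mapsto t+1$. It transforms the substitution $t\mapsto t+z_i$ into $t\mapsto t+x_i$. Indeed, by \eqref{C1} it suffices to check this on monomials with all exponents less than $Q$. Both compositions give $1$ on $\prod_t t^{Q-1}$ and, for degree reasons, $0$ on the other monomials.

Let the coordinates $y_t$ be obtained by such substitutions, and let $U|_{y=0}\neq0$. Since $U^{-Q}$ is a power series in the $y_t^Q$, we obtain
\begin{equation}\label{C2}
\Res_{y=0}\frac{H}{(U\prod_ty_t)^Q}=\frac{\mc C(H)}{U(\bt,x)}\bigg|_{y(\bt,x)=0}.
\end{equation}

For $a<b$ put $d_{ab}(\la)=\la_a-\la_b+b-a$.

\begin{lem}\label{deg}
Let $S\subset\bt$ consist of $k$ variables of each of the colors $a,\dots,b-1$. Then $\deg_S\Psi=-k(d_{ab}(\la)+k)$.
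\end{lem}

\begin{proof}
Counting the factors that involve $S$, we find
\[
\deg_S\Delta^2=\sum_{c=a}^{b-1}k(2r_c-k-1),\qquad
\deg_SD=\sum_{c=a}^{b-1}k(r_{c-1}+r_{c+1})-(b-a-1)k^2.
\]
It remains to use $r_{c-1}-2r_c+r_{c+1}=\la_c-\la_{c+1}$.
\end{proof}

We shall need residues with an extra factor. For a color $a\geq1$ and an integer $e\geq0$ let $g=(t^a_1\cdots t^a_{r_a})^e$. Put $R^g_{J,J'}=\Res_\pi(g\Psi^mW_J)\in\mc O$, where $J(\pi)=J'$. This residue does not depend on $p$ or $Q$.

\begin{prop}\label{cart}
Let $Q$ be a power of a prime $p$, with $0<m<Q$ and $0\leq e<Q$. Put $H=gD^Q\Psi^mW_J$ and $f=\mc C(H)/D(\bt,x)$. Then, over $\K$,
\begin{equation}\label{exp}
f=\sum_{J'}R^g_{J,J'}(z)\,W_{J'}(\bt,x).
\end{equation}
Moreover, for every $S\subset\bt$,
\begin{equation}\label{ineq}
\deg_Sf+|S|\leq(\deg_Sg+m\deg_S\Psi)/Q .
\end{equation}
\end{prop}

\begin{proof}
By definition, $\deg_S\mc C(H)+|S|\leq(\deg_SH+|S|)/Q$. Since $\deg_SW_J\leq-|S|$, this gives \eqref{ineq}. We now check that $f\in\mc F$.

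\emph{Property} (iii). For a segment $S$, the right side of \eqref{ineq} is less than $1$ by Lemma \ref{deg}. The left side is an integer if $f\ne0$.

\emph{Property} (i). The polynomial $H=g\Delta^{2m}D^{Q-m}W_J$ has integer coefficients. It vanishes on $t=t'=y$ to order at least $2m+2(Q-m)-1$. Thus
\begin{equation}\label{van}
H\in(t-y,\,t'-y)^{2Q-1}\subset\big((t-y)^Q,(t'-y)^Q\big),
\end{equation}
and (i) follows from \eqref{C1}.

\emph{Property} (ii). Put $\xi=t-y_-$, $\eta=t'-y_-$, $\zeta=y_+-y_-$. Regard $H$ as a polynomial in $\xi,\eta,\zeta$ whose coefficients are integer polynomials in the other variables. It suffices to show that the coefficient $X$ of $\xi^{2Q-1}\eta^{Q-1}\zeta^{Q-1}$ is divisible by $p$.

Let $h(\xi,\eta)$ be the homogeneous part of $H$ of degree $4Q-3$, evaluated at $\zeta=1$. It is symmetric in $\xi,\eta$. In characteristic zero, consider the residues of
\[
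h(\xi,\eta)\big/\big(\xi\eta(\xi-1)(\eta-1)\big)^Q
\]
at the four points of $\{0,1\}^2$. The residues at $(0,0)$ and $(1,1)$ vanish by \eqref{van}, applied to $y_-$ and to $y_+$. The sum of all four residues is the coefficient of $(\xi\eta)^{-1}$ at infinity. It vanishes because the function has degree at most $-3$. The two remaining residues are equal by symmetry, so they vanish too.

By \eqref{C2}, the polynomial $\mc C(h)$, taken with respect to $\xi,\eta$, vanishes at the four points. It has degree at most one, so it is zero. Its coefficient of $\xi$ is $X$ modulo $p$. This proves (ii).

Finally, \eqref{C2} shows that $\Res_\pi f$ is the reduction of $\Res_\pi(H/D^Q)=R^g_{J,J(\pi)}$. Now Lemma \ref{char} gives \eqref{exp}.
\end{proof}

\begin{cor}\label{span}
The vectors $I^{(l)}$ lie in $\Sing V^{\otimes n}[\la]\otimes\K$ and satisfy \eqref{KZ}. They have the same $\K$-span as the reductions of the $R_{J'}$. So $\rk\mc M_s$ is the rank of the matrix $(R_{J,J'})$ modulo $p$.
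\end{cor}

\begin{proof}
For $g=1$, formula \eqref{exp} gives
\begin{equation}\label{IR}
\sum_lI^{(l)}(z)\prod_tt^{l_t-1}=\sum_{J'}R_{J'}(z)\,D(\bt,x)W_{J'}(\bt,x).
\end{equation}
The polynomials $DW_{J'}$ have coefficients in $\F_p[z^p]$ and are linearly independent over $\K$. Apply Theorem \ref{cx}.
\end{proof}

\section{Relations between solutions}\label{s6}

\subsection{The space $\mc B(\la)$}

For $a<b$ and $\nu,k\geq0$ define the divided powers
\[
E^{(k)}_{ab,\nu}=\sum_{i_1<\dots<i_k}(x_{i_1}\cdots x_{i_k})^\nu\,E_{ab}^{[i_1]}\cdots E_{ab}^{[i_k]},
\]
where $E_{ab}^{[i]}$ acts in the $i$th tensor factor and $E^{(0)}_{ab,\nu}=1$. Let $\mc B(\la)$ be the space of vectors $c\in V^{\otimes n}[\la]\otimes\F_p(x_1,\dots,x_n)$ such that
\begin{equation}\label{B}
E^{(k)}_{ab,\nu}\,c=0\quad\text{whenever}\quad a<b,\ \ \nu\geq0,\ \ k\geq1,\ \ m(d_{ab}(\la)+k)>Q\nu .
\end{equation}
We use this definition for any sequence $\la$ of nonnegative integers with sum $n$.

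\begin{prop}\label{rel}
Let $\la$ be a partition. For every $J$, the reduction modulo $p$ of $\sum_{J'}R_{J,J'}v_{J'}$ lies in $\mc B(\la)\otimes_{\F_p(x)}\F_p(z)$.
\end{prop}

\begin{proof}
Fix $a,b,\nu,k$ as in \eqref{B} and put $g=(t^a_1\cdots t^a_{r_a})^{Q\nu}$. Let $J''$ be a word whose weight is obtained from $\la$ by increasing $\la_a$ and decreasing $\la_b$ by $k$. For a set $Y$ of $k$ positions at which $J''$ has the letter $a$, let $J''_Y$ be the word with these letters changed to $b$. We claim that
\begin{equation}\label{zero}
\sum_YR^g_{J,J''_Y}=0\quad\text{in }\mc O .
\end{equation}

It suffices to prove \eqref{zero} modulo every prime $\ell>\max(m,Q\nu,k)$. Apply Proposition \ref{cart} with the same $m$ and $g$, but with $\ell$ in place of both $p$ and $Q$. Let $f$ be the resulting function. Choose disjoint segments $S_1,\dots,S_k$ with colors $a,\dots,b-1$, and let $S$ be their union. By \eqref{ineq} and Lemma \ref{deg},
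\begin{equation}\label{strict}
\deg_Sf+|S|\leq k\big(Q\nu-m(d_{ab}(\la)+k)\big)/\ell<0 .
\end{equation}

Choose a forest with word $J''$ on $\bt\setminus S$. Multiply $f$ by the factors of $D$ whose two entries lie in one chain of this forest or in one segment $S_j$. Then set the variables of the $i$th chain equal to $z_i^\ell$, and those of $S_j$ equal to $u_j$. A summand $W_\pi$ of \eqref{exp} survives exactly when its denominator contains all these factors. Such a forest $\pi$ attaches $S_1,\dots,S_k$ to distinct chains ending with the color $a-1$. So we obtain the function
\[
\sum_{(i_1,\dots,i_k)}R^g_{J,J''_{\{i_1,\dots,i_k\}}}\prod_{j=1}^k\frac1{u_j-z_{i_j}^\ell},
\]
where the sum is over ordered tuples of distinct positions of the letter $a$ in $J''$. Its total degree in the $u_j$ is at most $\deg_Sf+|S|-k$, which is less than $-k$ by \eqref{strict}. Its part of degree $-k$ at infinity is $k!\sum_YR^g_{J,J''_Y}/(u_1\cdots u_k)$, which must therefore vanish. This proves \eqref{zero}.

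Now reduce \eqref{zero} modulo $p$. Since $g$ is a $Q$th power, \eqref{C1} and \eqref{C2} give
\[
R^g_{J,J'}\equiv R_{J,J'}\prod_{i:\,j'_i>a}x_i^\nu\pmod p .
\]
After cancelling a common factor we get $\sum_YR_{J,J''_Y}\prod_{i\in Y}x_i^\nu\equiv0$. This is the coordinate of equation \eqref{B} at $v_{J''}$.
\end{proof}

The auxiliary primes $\ell$ allow us to divide by $k!$ before reducing modulo $p$. This is why no lower bound on $p$ is needed.

\subsection{Dimension of $\mc B(\la)$}

\begin{prop}\label{upper}
For every partition $\la$ we have $\dim\mc B(\la)\leq|A_s|$.
\end{prop}

\begin{proof}
Let $\la$ be any sequence of nonnegative integers with sum $n\geq1$. Call a letter $e$ \emph{permitted} if $\la_e>0$ and no $d_{ae}(\la)$, $a<e$, is forbidden. Let $\la^e$ be obtained from $\la$ by decreasing $\la_e$ by one. We prove that
\begin{equation}\label{rec}
\dim\mc B(\la)\leq\sum_{e\text{ permitted}}\dim\mc B(\la^e).
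\end{equation}

Fix $0<\delta<1/(NQ)$ and put $\sigma_e=m(\la_e-e)/Q+e\delta$. For $a<b$ the difference $\sigma_a-\sigma_b=md_{ab}(\la)/Q-(b-a)\delta$ is not an integer. For an integer $\nu$ we have
\begin{equation}\label{sig}
\sigma_a-\sigma_b>\nu\quad\Longleftrightarrow\quad md_{ab}(\la)>Q\nu .
\end{equation}

Write a nonzero $c\in\mc B(\la)$ as $\sum_jc_j\otimes v_j$, separating the last tensor factor. Let $\deg$ denote the degree in $x_n$. There is a unique letter $e$ maximizing $\deg c_e-\sigma_e$. Let $\bar c\neq0$ be the leading coefficient of $c_e$ at $x_n=\infty$. We claim that $e$ is permitted and $\bar c\in\mc B(\la^e)$.

Fix $a<b$ and $\nu\geq0$. Write $d=d_{ab}(\la)$, and let $E^{(k)}$ be the operator $E^{(k)}_{ab,\nu}$ on the first $n-1$ factors. For $k\geq1$ with $m(d+k)>Q\nu$, equation \eqref{B} says that
\begin{align}
E^{(k)}c_j&=0\qquad(j\neq a),\label{e1}\\
E^{(k)}c_a+x_n^\nu E^{(k-1)}c_b&=0.\label{e2}
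\end{align}

\emph{Case $e\neq a,b$.} Here $d_{ab}(\la^e)=d$, and the required equations follow from \eqref{e1}.

\emph{Case $e=a$.} Here $d_{ab}(\la^e)=d-1$. Let $k\geq1$ and $m(d-1+k)>Q\nu$. If $k\geq2$, then $E^{(k-1)}c_b=0$ by \eqref{e1}, so $E^{(k)}c_a=0$ by \eqref{e2}. If $k=1$, then \eqref{sig} gives $\deg c_a>\deg c_b+\nu$. The leading coefficient of \eqref{e2} then gives $E^{(1)}\bar c=0$.

\emph{Case $e=b$.} Here $d_{ab}(\la^e)=d+1$. The required equations with $m(d+k)>Q\nu$ follow from \eqref{e1}. Suppose that
\[
k\geq0,\qquad m(d+k)\leq Q\nu<m(d+k+1).
\]
Then \eqref{sig} gives $\deg c_a<\deg c_b+\nu$. The leading coefficient of \eqref{e2}, taken with $k+1$ in place of $k$, gives $E^{(k)}\bar c=0$. For $k\geq1$ this is the remaining required equation. For $k=0$ it contradicts $\bar c\neq0$. Since $\nu$ was arbitrary, $d$ is not forbidden.

This proves the claim. For each permitted $e$ choose a projection onto $\mc B(\la^e)$ defined over $\F_p(x_1,\dots,x_{n-1})$, and apply it to $c_e$. We obtain a linear map
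\[
\mc B(\la)\to\bigoplus_{e\text{ permitted}}\mc B(\la^e)\otimes\F_p(x_1,\dots,x_n).
\]
It is injective because it preserves the leading coefficient $\bar c$. This proves \eqref{rec}.

Iterating \eqref{rec} down to $n=0$, we bound $\dim\mc B(\la)$ by the number of words of weight $\la$ with the following property: if an initial subword has weight $\mu'$ and last letter $b$, then no $d_{ab}(\mu')$, $a<b$, is forbidden.

Every such word is the word of a standard tableau. Otherwise the first initial subword whose weight is not a partition would have $d_{b-1,b}(\mu')=0$, and $0$ is forbidden. For a standard tableau the numbers $d_{ab}(\mu')$ are the hook numbers \eqref{hook}. So these words correspond to the elements of $A_s$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ps}}\label{end}

Corollary \ref{span} and Propositions \ref{rel} and \ref{upper} give
\begin{equation}\label{chain}
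\rk\mc M_s\leq\dim\mc B(\la)\leq|A_s| .
\end{equation}

Let $j\leq s$. The differences $m_s-m_j$ and $M_s-M_j$ are nonnegative multiples of $p^j$. So the master polynomial for $p^s$ is the master polynomial for $p^j$ times the $p^j$th power of a polynomial. Modulo $p$ this power is a polynomial in the $t^{p^j}$ and $z_i^{p^j}$. Comparing coefficients, we get $\mc M_s\subset\mc M_j$. Hence $\rk\mc M_s\leq|A_j|$. Together with Proposition \ref{lower} this proves Theorem \ref{ps}.

For $s=1$ the two bounds coincide. So the $I^{(l(T))}$, $T\in A_1$, form a basis of the $\F_p(z)$-span of all $I^{(l)}$. The coefficients of any $I^{(l)}$ in this basis lie in $\F_p(z^p)$ by Section \ref{mod}. This proves Theorem \ref{main}. \qed

\medskip

For $s=1$ both inequalities in \eqref{chain} are equalities. Thus the rows of the matrix $(R_{J,J'})$ modulo $p$ span $\mc B(\la)\otimes\F_p(z)$. This gives the following description of all linear relations.

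\begin{cor}
Let $s=1$ and $\gamma_{J'}\in\F_p(z)$. Then $\sum_{J'}\gamma_{J'}R_{J'}\equiv0\pmod p$ if and only if the linear function $v_{J'}\mapsto\gamma_{J'}$ vanishes on $\mc B(\la)$. By \eqref{IR} this determines all linear relations between the $p$-hypergeometric solutions, and
\[
\mc M_1\otimes_{\F_p[z^p]}\F_p(z^p)\cong\mc B(\la)^* .
\]
\end{cor}

\end{document}
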